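\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\p{\partial}
\def\pb{\partial_{\bar z}}
\def\e{\varepsilon}
\def\O{\Omega}
\def\V{\mathcal{V}}
\def\RH{\mathcal{R}}
\def\hex{h_{ex}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[The number of vortices of Ginzburg--Landau solutions]{The number of vortices of solutions of the magnetic 2D Ginzburg--Landau equations}
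\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\O\subset\R^2$ be a smooth, bounded, simply connected domain. We prove that the induced field and the net vorticity of every solution of the magnetic Ginzburg--Landau equations in $\O$ are bounded by $C(1+\hex+\sqrt N)$, where $\hex$ is the applied field and $\e^2N$ is the area of the vortex cores. No energy bound and no stability are assumed, and the square root is optimal. We use this estimate to answer a question of Sandier and Serfaty. Solutions with many more vortices than $\hex$ exist in every such domain, but either a fixed fraction of their vortices forms a giant vortex, or their degrees cancel to leading order. We also derive the mean-field limit of critical points with $N=O(\hex)$ in the whole range $1\ll\hex\ll1/\e$, and show that the limiting field is Lipschitz. The main tool is a maximum principle, $\sup_\O|h|\le e^{|\O|/8\pi}\sup_{\p\O}|h|$, for the limiting equation $\dive(T_h)=0$. It implies that a smooth bounded domain carries a nonzero $H^1_0$ solution of this equation only if it is not simply connected, and we prove the converse as well.
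\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main results}

Let $\O\subset\R^2$ be a smooth, bounded, simply connected domain, let $0<\e\le1$ and let $\hex\ge0$. We study arbitrary solutions $u:\O\to\C$, $A:\O\to\R^2$ of the Ginzburg--Landau equations
\begin{equation}\label{GL}
\left\{
\begin{array}{rcll}
-(D_1^2+D_2^2)u&=&\e^{-2}u(1-|u|^2)&\text{ in }\O,\\
-\nabla^\perp h&=&(iu,Du)&\text{ in }\O,\\
h&=&\hex&\text{ on }\p\O,\\
\nu\cdot Du&=&0&\text{ on }\p\O.
\end{array}\right.
\end{equation}
Here $D=\nabla-iA$, the constant $\hex$ is the applied magnetic field, and $h=\curl A$ is the induced field. These solutions are the critical points of
\[
G_\e(u,A)=\frac12\int_\O\Big(|Du|^2+\frac{(1-|u|^2)^2}{2\e^2}+(h-\hex)^2\Big).
\]
We write $G^0_\e$ for the same expression with $\hex$ replaced by $0$. The vortices of a solution are detected by its \emph{vorticity}
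\[
\mu=\curl(iu,Du)+h=-\Delta h+h .
\]
For minimizers, $\mu$ is at most of the order of $\hex$. The problem is to decide how large it can be for general solutions. In particular, Sandier and Serfaty asked whether the number of vortices can be much larger than $\hex$; see Open problem 18 in \cite{SS07} and its discussion in \cite{R19}.

Our main estimate holds for all solutions and all values of the parameters.

\begin{theorem}\label{th:main}
There is $\delta_0\in(0,\frac12]$, depending only on $\O$, with the following property. For a solution $(u,A)$ of \eqref{GL} set
\[
N=\e^{-2}\,\big|\{|u|^2\le1-\delta_0\}\big| .
\]
Then, for $1<p<2$,
\begin{equation}\label{eq:main}
\|h\|_{W^{1,p}(\O)}+\|\mu\|_{W^{-1,p}(\O)}+\Big|\int_\O\mu\,\Big|\le C\big(1+\hex+\sqrt N\big),
\end{equation}
where $C$ depends only on $\O$ and $p$. If $|u|\ge\frac12$ on $\p\O$, the same bound holds for $|\deg(u,\p\O)|$.
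\end{theorem}

A vortex of degree $d$ has a core of area of order $d^2\e^2$. Thus \eqref{eq:main} says that $n$ simple vortices in equilibrium produce a net vorticity of order at most $\hex+\sqrt n$. To turn this into a statement about degrees, we work in the energy regime of \cite{SS07} and count vortices by means of small discs.

\begin{definition}\label{def:discs}
Assume that $|u|>\frac12$ on $\p\O$. A \emph{system of vortex discs} is a finite family of disjoint closed discs $B_i$ meeting $\O$, with centers $x_i$ and radii $r_i$, which covers $\{|u|\le\frac12\}$ and satisfies $\sum_ir_i\le\e^{2/3}$. We let $d_i$ be the degree of $u$ on $\p(B_i\cap\O)$ and we set
\[
n=\sum_i|d_i|,\qquad m=\max_{x\in\R^2}\sum_{|x_i-x|\le\e^{1/3}}|d_i| .
\]
\end{definition}

So $n$ is the number of vortices counted with multiplicity, and $m$ is the size of the largest cluster.

\begin{theorem}\label{th:degrees}
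Let $0<\alpha<\frac13$ and $1<p<2$. There are $\e_0>0$ and $C$, depending only on $\O$, $\alpha$ and $p$, such that the following holds. If $\e<\e_0$ and $(u,A)$ is a solution of \eqref{GL} with $G_\e^0(u,A)\le\e^{-\alpha}$, then $|u|>\frac12$ on $\p\O$ and systems of vortex discs exist. Each of them satisfies $N\le C(1+nm)$ and
\begin{equation}\label{eq:degrees}
\|\mu\|_{W^{-1,p}(\O)}+\Big|\sum_id_i\Big|\le C\big(1+\hex+\sqrt{nm}\big).
\end{equation}
\end{theorem}

The next statement follows at once from \eqref{eq:degrees}.

\begin{corollary}\label{cor:alt}
Consider solutions as in Theorem \ref{th:degrees}.
\begin{itemize}
\item[1)] If the nonzero degrees $d_i$ have the same sign, then $n\le C(1+\hex+m)$.
\item[2)] If $n/(1+\hex)\to\infty$ along a sequence of solutions, then along a subsequence one of the following holds:
\begin{itemize}
\item[a)] (giant vortex) a disc of radius $\e^{1/3}$ contains a fixed positive fraction of the $n$ vortices;
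\item[b)] (cancellation) $\sum_id_i=o(n)$, and $\mu/n\to0$ in $W^{-1,p}(\O)$.
\end{itemize}
\end{itemize}
\end{corollary}

The situation of item 2) occurs in every domain, star-shaped or not.

\begin{theorem}\label{th:exist}
For all small $\e$ and all $0\le\hex\le\e^{-1/13}$ there is a solution of \eqref{GL} with $G^0_\e\le\e^{-0.33}$ for which every system of vortex discs satisfies $n\ge c\,\e^{-2/25}|\log\e|^{-1/2}$, with $c=c(\O)>0$. In particular $n/(1+\hex)\to\infty$ as $\e\to0$.
\end{theorem}

\begin{example}\label{ex:giant}
Let $\O$ be the unit disc, $\hex=0$ and $d\ge1$. Minimizing $G_\e$ among the pairs $u=f(r)e^{id\theta}$, $A=a(r)e_\theta$ gives, for small $\e$, a solution of energy at most $Cd^2|\log\e|$ which vanishes only at the origin (compare \cite{BC}). Here $n=m=\sum_id_i=d$, and $N\le Cd^2$ by Theorem \ref{th:degrees}. Hence giant vortices occur, and the square roots in Theorems \ref{th:main} and \ref{th:degrees} cannot be replaced by smaller powers. Solutions with $n\to\infty$ and $\sum_id_i=0$ are given in Remark \ref{rk:neutral}.
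\end{example}

These results rest on a new property of the limiting equation
\begin{equation}\label{eq:T}
\dive(T_h)=0\ \text{ in }\O,\qquad T_h=2\nabla h\otimes\nabla h-(|\nabla h|^2+h^2)I_2 .
\end{equation}
Its solutions do not satisfy the usual maximum principle.

\begin{example}
Let $h$ be the modified Bessel function $I_0(r)$ for $r\le1$. Continue it for $r>1$ by the radial solution of $\Delta h=h$ that has the same value and the opposite slope at $r=1$. Then $T_h$ is continuous and \eqref{eq:T} holds. In a disc of radius slightly larger than $1$, the maximum of $h$ is attained only on the unit circle.
\end{example}

In a simply connected domain this failure is controlled by the area alone.

\begin{theorem}\label{th:max}
Let $\O\subset\R^2$ be a bounded domain, not necessarily smooth.
\begin{itemize}
\item[1)] If $\O$ is simply connected and $h\in H^1_{\rm loc}(\O)$ satisfies \eqref{eq:T}, then
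\begin{equation}\label{eq:max}
\sup_\O|h|\le e^{|\O|/8\pi}\limsup_{x\to\p\O}|h(x)| .
\end{equation}
\item[2)] If $\O$ is simply connected, the only solution of \eqref{eq:T} in $H^1_0(\O)$ is $h=0$.
\item[3)] If $\O$ is smooth and not simply connected, then \eqref{eq:T} has a nonzero Lipschitz solution which vanishes on $\p\O$ and for which $-\Delta h+h$ is a nonnegative measure.
\end{itemize}
\end{theorem}

\subsection{Motivation: the mean-field limit}

Sandier and Serfaty \cite{SS03}, \cite[Chapter 13]{SS07} considered solutions with $G_\e^0\le C\e^{-\alpha}$, $\alpha<\frac13$. When the number $n$ of vortices is at least of the order of $\hex$, they showed that $h/n$ converges, up to extraction, to a solution of \eqref{eq:T} in a generalized sense (divergence free in finite part). The limit vanishes on $\p\O$ if $n\gg\hex$, and it need not belong to $H^1(\O)$. Their energy bound forces $\hex\ll\e^{-1/6}$.

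Rodiac \cite[Theorem 1.1]{R19} described the limits that do belong to $H^1(\O)$. If such an $h$ satisfies \eqref{eq:T} and $-\Delta h+h$ is a measure, then this measure is the sum of $h\mathbf 1_{\{|\nabla h|=0\}}$ and of a measure of density $\pm2|\nabla h|$ carried by $C^1$ curves. The next result replaces both the energy bound and the $H^1$ hypothesis by a bound on the area of the cores.

\begin{theorem}\label{th:mf}
Let $\O$ be smooth, bounded and simply connected, and let $1<p<2$. Consider a sequence of solutions of \eqref{GL} with $\hex\to\infty$, $\e\hex\to0$ and $N=o(\hex^2)$. Along a subsequence, $h/\hex$ converges weakly in $W^{1,p}(\O)$ to a function $h_*$ which is Lipschitz on $\overline\O$, equals $1$ on $\p\O$, and satisfies $|h_*|\le e^{|\O|/8\pi}$.

If $N=O(\hex)$, then the convergence is strong, $-\Delta h_*+h_*$ is a finite measure, and $h_*$ satisfies \eqref{eq:T}.
\end{theorem}

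By Theorem \ref{th:degrees}, the first part applies in the regime of \cite{SS07} whenever $\hex\to\infty$, $n=O(\hex)$ and $m=o(\hex)$. In that regime, a limit of $h/\hex$ with $n=O(\hex)$ can therefore fail to be in $H^1(\O)$ only if a giant vortex forms.

\subsection{Previous results on the problem}

The earlier non-existence results concern the limiting equation \eqref{eq:T} with $h=0$ on $\p\O$. Sandier and Serfaty \cite{SS07} excluded nonzero solutions whose vorticity is $h\mathbf 1_{\{|\nabla h|=0\}}$. Le \cite{Le} excluded vorticities carried by a smooth curve in thin domains. The closest result is due to Rodiac \cite[Theorem 1.2]{R19}, who treated $H^1$ solutions in smooth star-shaped domains by the Pohozaev identity. He also gave a nonzero solution in an annulus, and left open the case of simply connected domains. Theorem \ref{th:max} settles that case.

Such results give no bound on the solutions of \eqref{GL} themselves, because the limit of $h/n$ may vanish or have infinite energy. This is why Theorem \ref{th:exist} does not contradict \cite[Theorem 1.2]{R19}. The solutions with a diverging number of vortices built in \cite{Ay,CS,CJ} have $n=O(\hex)$.

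For Liouville-type equations, Battaglia \cite{Ba} obtained mass bounds in simply connected domains by combining the Pohozaev identity with the Riemann map. For \eqref{eq:T} this produces the integral of $h^2$ against a weight that may change sign, so it does not give Theorem \ref{th:max}. We use that device only to estimate boundary terms.

\subsection{Plan of the paper and methods of the proof}

In Section \ref{s:max} we prove Theorem \ref{th:max}, in a form that is stable under weak convergence. Equation \eqref{eq:T} says that $\nabla^\perp h$ is a steady Euler flow with pressure $(h^2-|\nabla h|^2)/2$. The pressure and the angle of such a flow solve a system of Cauchy--Riemann type. This classical fact underlies the rigidity theorems of Hamel and Nadirashvili \cite{HN} and the total curvature estimates of \cite{GXX,GLXX,GWXY}, the last two of which integrate over level sets of the pressure and over streamlines. Here we use that the flow makes one full turn along each closed level curve of $h$. The new step is to fill the holes of the superlevel sets of $|h|$, and to compare the resulting function with the logarithm of the pressure. Simple connectedness is what allows the filling.

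In Section \ref{s:apriori} we prove Theorem \ref{th:main} by contradiction. The Hopf differential of a solution, used for the non-magnetic problem in \cite[Chapter VII]{BBH}, solves a Riemann--Hilbert problem. This gives a weak $L^2$ bound on $\nabla h$ that involves only $\|h\|_2$ and the potential energy; see \cite{LR,ST} for earlier weak $L^2$ estimates in Ginzburg--Landau theory. A sequence violating the theorem would then converge to a solution of the limiting problem that violates the maximum principle.

Section \ref{s:mf} contains the proof of Theorem \ref{th:mf}. In Section \ref{s:deg} we bound the potential energy by the degrees. As in \cite[Chapter 5]{SS07}, we couple the ball growth of Jerrard \cite{Je} and Sandier \cite{Sa} with the Pohozaev identity. Theorem \ref{th:exist} is proved in Section \ref{s:exist}. Min-max methods are well known for these equations, see for instance \cite{AB,St}; our estimates show that the min-max solutions have many vortices. Two auxiliary lemmas are proved in the appendix.

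\subsection{Notations}

\begin{itemize}
\item[$\bullet$] We identify $\R^2$ with $\C$ and set $(a,b)=\mathrm{Re}(\bar ab)$, $\p_z=\frac12(\p_1-i\p_2)$, $\pb=\frac12(\p_1+i\p_2)$ and $\nabla^\perp=(-\p_2,\p_1)$.
\item[$\bullet$] $\nu$ and $\tau$ are the unit normal and tangent to a curve, also viewed as complex numbers. On $\p\O$ the normal points outward.
\item[$\bullet$] Two-forms are identified with functions, and $|E|$ is the Lebesgue measure of $E$.
\item[$\bullet$] $\|\cdot\|_p$ is the norm of $L^p(\O)$, and $\|f\|_{1,\infty}=\sup_{t>0}t\,|\{|f|>t\}|$.
\end{itemize}

\section{A maximum principle for the limiting problem}\label{s:max}

In this section $\O$ is any bounded domain of $\R^2$.

\subsection{Relaxed pairs and their level curves}

\begin{definition}
A \emph{relaxed pair} is a pair $(h,q)\in H^1_{\rm loc}(\O,\R)\times L^1_{\rm loc}(\O,\C)$ such that
\[
\pb q=\p_z(h^2)\quad\text{and}\quad(2\p_zh)^2=\lambda q\ \text{ for some measurable }\lambda:\O\to[0,1].
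\]
\end{definition}

The case $\lambda\equiv1$ is the complex form of \eqref{eq:T}. Every relaxed pair satisfies
\begin{equation}\label{eq:basic}
|\nabla h|\le|q|^{1/2},\qquad|\pb q|\le|h|\,|q|^{1/2}.
\end{equation}
The bootstrap of \cite{SS07,R19} still applies. For every finite $p$ we have $h^2\in L^p_{\rm loc}$, so $q\in L^p_{\rm loc}$ by the Calder\'on--Zygmund estimates. Then $h^2\in W^{1,p}_{\rm loc}$ by \eqref{eq:basic}, and hence $q\in W^{1,p}_{\rm loc}$. In particular $q$ is continuous and $h$ is locally Lipschitz.

We set
\[
Z=\{q=0\},\qquad P=|q|-h^2,\qquad\omega=\mathrm{Im}\frac{dq}{q}\ \text{ in }\O\setminus Z .
\]
Integrals involving $\omega$ or a negative power of $|q|$ are always taken outside $Z$. Locally $\omega$ is the differential of an argument of $q$. Hence $|\omega|\le|\nabla q|/|q|$, and
\begin{equation}\label{eq:closed}
\int d\zeta\wedge\omega=0\quad\text{for all $\zeta\in H^1(\O)$ with compact support in $\O\setminus Z$.}
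\end{equation}

\begin{lemma}\label{l:CR}
We have $dP\wedge\omega=|q|\,|\omega|^2$ almost everywhere in $\O\setminus Z$. Moreover $\int_K|\nabla q|^2/|q|<\infty$ for every compact set $K\subset\O$.
\end{lemma}

\begin{proof}
Let $w=2\p_zh$. From $w^2=\lambda q$ we get $w|q|=\bar wq$, so that
\[
\frac{\pb q}{q}=\frac{hw}{q}=\frac{h\bar w}{|q|}=\frac{\pb(h^2)}{|q|}.
\]
Writing locally $q=|q|e^{i\vartheta}$, we obtain $\pb P=-i|q|\pb\vartheta$. This means $\p_1P=|q|\p_2\vartheta$ and $\p_2P=-|q|\p_1\vartheta$, which proves the identity.

The Jacobian of $q$ is $J=|\p_zq|^2-|\pb q|^2=|q|\,d|q|\wedge\omega$, and $|\nabla q|^2=2J+4|\pb q|^2$. Let $0\le\phi\in C_c^\infty(\O)$ and $\sigma>0$. By \eqref{eq:closed} with $\zeta=\phi\,(|q|-\sigma)_+$ and by \eqref{eq:basic},
\[
\int_{\{|q|>\sigma\}}\phi\,\frac{|\nabla q|^2}{|q|}\le2\int|\nabla\phi||\nabla q|+4\int\phi\,h^2 .
\]
We conclude by letting $\sigma\to0$.
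\end{proof}

We need a Morse--Sard property. Since $h$ is only Lipschitz and $\Delta h$ need not be a measure, we derive it from the equation.

\begin{lemma}\label{l:Sard}
For almost every $t\in\R$, the set $\{h=t\}$ does not meet $Z$ and is a one-dimensional $C^1$ submanifold of $\O$, possibly empty, along which $q=|q|\bar\nu^2$.
\end{lemma}

\begin{proof}
Let $K\subset Z$ be compact. For $x\in K$ and small $r$ define $e(x,r)\ge0$ by
\[
e(x,r)^2=\int_{B_{2r}(x)\setminus Z}\Big(1+\frac{|\nabla q|^2}{|q|}\Big).
\]
Recall that $\nabla q=0$ almost everywhere on $Z$. By Fubini's theorem there is $s\in(r,2r)$ such that $q$ is absolutely continuous on $\p B_s(x)$, has zero derivative almost everywhere on $\p B_s(x)\cap Z$, and satisfies $\int_{\p B_s(x)}|\nabla q||q|^{-1/2}\le Ce$. Let $Q$ be the maximum of $|q|$ on $\overline B_s(x)$. The oscillation of $q$ on $\p B_s(x)$ is then at most $CeQ^{1/2}$.

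Let $k$ be the Cauchy transform of $\mathbf 1_{B_s(x)}\pb q$. By \eqref{eq:basic},
\[
|k(z)|\le CQ^{1/2}\int_{B_s(x)\setminus Z}\frac{dy}{|z-y|}\le CQ^{1/2}|B_s(x)\setminus Z|^{1/2}\le CeQ^{1/2}.
\]
The function $q-k$ is holomorphic in $B_s(x)$, so the maximum principle gives $\osc_{B_s(x)}q\le CeQ^{1/2}$. As $q(x)=0$, we get $Q^{1/2}\le Ce$. Therefore $\osc_{B_r(x)}h\le Cr\,e(x,r)$.

Cover $K$ by at most $Cr^{-2}$ discs $B_r(x_i)$ with $x_i\in K$, such that the doubled discs have bounded overlap. By the Cauchy--Schwarz inequality,
\[
|h(K)|^2\le C\sum_ie(x_i,r)^2\le C\int_{\{\dist(\cdot,K)<2r\}\setminus Z}\Big(1+\frac{|\nabla q|^2}{|q|}\Big).
\]
The right-hand side tends to $0$ with $r$, by Lemma \ref{l:CR}. Hence $|h(Z)|=0$.

Near a point of $\O\setminus Z$, choose a continuous square root $g$ of $q$. Then $2\p_zh=\theta g$ with $\theta\in[-1,1]$, and $\pb g=\theta h/2$ is real. Thus $g=2\p_zv$ for a real $C^1$ function $v$ with $\nabla v\ne0$, and $\nabla h=\theta\nabla v$. In a small $C^1$ chart having $v$ as a coordinate, $h=F(v)$ with $F$ Lipschitz. For almost every $t$ the set $F^{-1}(t)$ is finite. The set $\{h=t\}$ then consists, in this chart, of finitely many level curves of $v$, and on them $q=(2\p_zv)^2=|q|\bar\nu^2$. Countably many such charts cover $\O\setminus Z$.
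\end{proof}

\subsection{The maximum principle and the non-existence result}

\begin{proposition}\label{p:max}
If $\O$ is simply connected, then \eqref{eq:max} holds for every relaxed pair $(h,q)$.
\end{proposition}

\begin{proof}
For $\kappa>0$, the pair $((h^2+\kappa)^{1/2},q)$ is also relaxed. We may therefore assume that $h>0$. Let $t_0>\limsup_{x\to\p\O}h(x)$, and let $f=2\log_+(h/t_0)$, extended by zero to $\R^2$. This function is Lipschitz and has compact support in $\O$. It suffices to prove that $4\pi\max f\le|\O|$.

\medskip
\textbf{Step 1:} Filling the holes. Fix a disc containing $\overline\O$ and define
\[
\Phi(x)=\inf_\gamma\max_\gamma f,
\]
where $\gamma$ ranges over the paths from $x$ to the exterior of that disc. Then $f\le\Phi\le\max f$, and for $s>0$ the set $\{\Phi<s\}$ is the unbounded component of $\{f<s\}$. The inequality $\Phi(y)\le\max\big(\Phi(x),\max_{[x,y]}f\big)$ shows that $\Phi$ is Lipschitz, and that it is locally constant in $\{\Phi>f\}$. Hence
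\begin{equation}\label{eq:dPhi}
\text{at almost every point of $\O$, either }\ d\Phi=0\ \text{ or }\ d\Phi=2\,dh/h .
\end{equation}
Since $\O$ is simply connected, $\supp f$ lies in a closed Jordan domain contained in $\O$. The function $\Phi$ vanishes outside this domain, so it has compact support in $\O$. By \eqref{eq:basic}, \eqref{eq:dPhi} and Lemma \ref{l:CR}, $d\Phi\wedge\omega$ is integrable.

\medskip
\textbf{Step 2:} We have $\int d\Phi\wedge\omega\ge4\pi\max f$.

The gradient of $\Phi$ vanishes almost everywhere on the preimage of any null set. Hence
\[
I(s)=\int_{\{\Phi<s\}}d\Phi\wedge\omega
\]
is absolutely continuous on $\R$, and it suffices to show that $I'\ge4\pi$ almost everywhere in $(0,\max f)$.

For almost every such $s$, Lemma \ref{l:Sard} shows that the nonempty compact set $\{f=s\}$ consists of finitely many disjoint $C^1$ Jordan curves. The set $U=\{\Phi\ge s\}$ is the union of the $\ell\ge1$ closed Jordan domains bounded by the outermost curves. On each of these curves $q=|q|\bar\nu^2$ has winding number $-2$, by the theorem of turning tangents.

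For small $\delta>0$, the set $\{s-\delta\le\Phi<s\}$ lies in a compact neighborhood of $\p U$ on which $q\ne0$. We apply Stokes' formula in $\O\setminus U$ to the form $(\Phi-s+\delta)_+\,\omega$, whose first factor equals $\delta$ on $\p U$. This is justified by approximating $q$ by smooth maps, uniformly and in $H^1$, which preserves the winding numbers. We obtain $I(s)-I(s-\delta)=4\pi\ell\delta$, as required.

\medskip
\textbf{Step 3:} We have $\int d\Phi\wedge\omega\le|\O|$.

Let $L(a)=-\log(1-a)$ for $0\le a<1$, and $L(a)=+\infty$ for $a\ge1$. We write $\Phi=\Xi+\Psi$, where
\[
\Xi=\min\big(\Phi,\,L(|q|/h^2)\big),\qquad\Psi\ge0 .
\]
The function $\min(L,\max f)$ is Lipschitz and vanishes at $0$. Therefore $\Xi\in H^1(\O)$ has compact support, and
\[
0\le\Xi\le C|q|,\qquad|\nabla\Xi|\le C\big(|q|^{1/2}+|\nabla q|\big).
\]
By Lemma \ref{l:CR}, $d\Xi\wedge\omega$ is integrable. Let $\chi_\sigma=\min\big(1,(|q|/\sigma-1)_+\big)$. Taking $\zeta=\chi_\sigma\Xi$ in \eqref{eq:closed} gives
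\[
\Big|\int\chi_\sigma\,d\Xi\wedge\omega\Big|\le C\int_{\supp\Phi\,\cap\,\{\sigma<|q|<2\sigma\}}\frac{|\nabla q|^2}{|q|}\longrightarrow0\quad\text{as }\sigma\to0 .
\]
Thus $\int d\Phi\wedge\omega=\int d\Psi\wedge\omega$.

Almost everywhere on $\{\Psi=0\}$ we have $d\Psi=0$. On $\{\Psi>0\}$ we have $-h^2\le P<0$ and $\Psi=\log(-P)+\Phi-2\log h$. There, Lemma \ref{l:CR}, \eqref{eq:dPhi} and \eqref{eq:basic} give
\[
d\Psi\wedge\omega=\frac{|q||\omega|^2}{P}+\Big(d\Phi-\frac{2\,dh}{h}\Big)\wedge\omega\le-\frac{|q||\omega|^2}{h^2}+2\,\frac{|q|^{1/2}|\omega|}{h}\le1 .
\]
This proves Step 3, and Steps 2 and 3 give $4\pi\max f\le|\O|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Item 1) is Proposition \ref{p:max} with $q=(2\p_zh)^2$.

For 2), it remains to check that $h(x)\to0$ as $x\to\p\O$. Let $r=\frac12\dist(x,\p\O)$ and $h_x(z)=h(x+rz)$ for $z\in B_1$. In a bounded simply connected planar domain, Hardy's inequality $\int h^2\dist(\cdot,\p\O)^{-2}\le C\int|\nabla h|^2$ holds on $H^1_0(\O)$, see \cite{An}. Hence $\|h_x\|_{H^1(B_1)}\to0$ as $x\to\p\O$. Since $\pb(2\p_zh_x)^2=r^2\p_z(h_x^2)$, interior estimates give
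\[
\|\nabla h_x\|^2_{L^4(B_{1/2})}\le C\big(\|\nabla h_x\|^2_{L^2(B_1)}+r^2\|h_x\|^2_{L^4(B_1)}\big)\to0 .
\]
By Morrey's inequality, $h(x)=h_x(0)\to0$.

For 3), let $F(s)=1-|s-1|$. Let $v$ minimize $\int_\O(|\nabla v|^2+F(v)^2)$ among the $H^1$ functions equal to $0$ on the outer component of $\p\O$ and to $2$ on the others. By truncation we may take $0\le v\le2$. Set $h=F(v)\in H^1_0(\O)$. Then $\nabla h=\pm\nabla v$ almost everywhere, so $h\not\equiv0$, and the stationarity of $v$ under inner variations is exactly \eqref{eq:T}. Since $F^2$ is locally Lipschitz, minimality gives $\Delta v\in L^\infty(\O)$. Thus $h$ is Lipschitz, and $-\Delta h+h=0$ in the open set $\{h<1\}$. For $0<t<1$ the function $\min(h,t)$ is therefore a supersolution of $-\Delta+1$ in $\O$. Letting $t\to1$ we find $-\Delta h+h\ge0$.
\end{proof}

\section{A priori estimates for all solutions}\label{s:apriori}

From now on $\O$ is smooth, bounded and simply connected. Constants do not depend on $\e$, on $\hex$, or on the solution.

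\subsection{The Hopf differential}

Let $(u,A)$ solve \eqref{GL}. We use the Coulomb gauge, in which $\dive A=0$ in $\O$ and $A\cdot\nu=0$ on $\p\O$. Then $(u,A)$ is smooth on $\overline\O$ and $|u|\le1$, see \cite[Chapter 3]{SS07}. We set
\[
\eta=1-|u|^2,\qquad V=\frac{\eta^2}{2\e^2},\qquad\V=\int_\O V,\qquad j=(iu,Du).
\]
Note that $\e^2\V\le|\O|/2$. The stress-energy tensor
\[
S_{kl}=2(D_ku,D_lu)-(|Du|^2+V-h^2)\delta_{kl}
\]
is divergence free. In terms of $q=|D_2u|^2-|D_1u|^2+2i(D_1u,D_2u)$, this fact and the Neumann condition give
\[
\pb q=\p_z(h^2-V)\ \text{ in }\O,\qquad q\nu^2=|Du|^2\in\R\ \text{ on }\p\O .
\]
By Lemma \ref{l:RH},
\begin{equation}\label{eq:q}
q=\RH(h^2-V),
\end{equation}
where $\RH$ is a linear operator that depends only on $\O$, is bounded on $L^r$ for $1<r<\infty$, and is bounded from $L^1$ to $L^{1,\infty}$.

The second equation of \eqref{GL} gives $\bar uDu=-\frac12\nabla\eta-i\nabla^\perp h$. It follows that
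\begin{gather}
(2\p_zh)^2=|u|^2q+(\p_z\eta)^2,\label{eq:alg}\\
|u|^2|Du|^2=\tfrac14|\nabla\eta|^2+|\nabla h|^2\le\tfrac12|\nabla\eta|^2+|u|^2|q| .\label{eq:alg2}
\end{gather}
The first equation gives $-\frac12\Delta\eta+\e^{-2}|u|^2\eta=|Du|^2$, with $\p_\nu\eta=0$ on $\p\O$. We multiply by $\eta$ and use the bound
\begin{equation}\label{eq:L4}
\|Du\|_4^2\le C\big(\e^{-1}\V^{1/2}+\|h\|_2+1\big)
\end{equation}
of Lemma \ref{l:L4}. This yields
\begin{equation}\label{eq:eta}
\frac12\int_\O|\nabla\eta|^2+2\int_\O|u|^2V=\int_\O\eta|Du|^2\le C\V+C\e\V^{1/2}(1+\|h\|_2).
\end{equation}
From \eqref{eq:q}, \eqref{eq:alg} and \eqref{eq:eta} we obtain, for $1<p<2$,
\begin{equation}\label{eq:weak}
\|\nabla h\|_p^2\le C_p\big\||\nabla h|^2\big\|_{1,\infty}\le C_p\big(1+\|h\|_2^2+\V\big).
\end{equation}

\subsection{Estimates in terms of the potential energy}

\begin{lemma}\label{l:comp}
Consider a sequence of solutions, indexed by $k$, with parameters $\e_k$ and $h_{ex,k}$. Let $M_k\to\infty$ be such that
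\[
\|h_k\|_2=O(M_k),\qquad h_{ex,k}/M_k\to a\in[0,\infty),\qquad\V_k=o(M_k^2).
\]
Along a subsequence, $h_k/M_k\to h_*$ weakly in $W^{1,p}$ for all $1<p<2$ and strongly in $L^r$ for all $r<\infty$, and $q_k/M_k^2\to q_*$ in measure. The pair $(h_*,q_*)$ is relaxed, $h_*$ is Lipschitz on $\overline\O$, and $h_*=a$ on $\p\O$. In particular $|h_*|\le a\,e^{|\O|/8\pi}$.
\end{lemma}

\begin{proof}
The convergence of $h_k/M_k$ and the boundary condition follow from \eqref{eq:weak} and Rellich's theorem. Let $q_*=\RH(h_*^2)$. Then $\RH(h_k^2)/M_k^2\to q_*$ in $L^2$, and $\|\RH V_k\|_{1,\infty}=o(M_k^2)$. By \eqref{eq:q}, $q_k/M_k^2\to q_*$ in measure. Lemma \ref{l:RH} gives $\pb q_*=\p_z(h_*^2)$.

Let $g$ be a measurable square root of $q_*$ and let $w_k=2\p_zh_k/M_k$. By \eqref{eq:eta} we have $\|\nabla\eta_k\|_2=o(M_k)$. Hence \eqref{eq:alg} shows that
\[
(w_k-|u_k|g)(w_k+|u_k|g)\to0\quad\text{in measure}.
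\]
Choosing at each point the smaller factor, we find measurable functions $\theta_k=\pm|u_k|$ such that $w_k-\theta_kg\to0$ in measure. This sequence is bounded in $L^{3/2}$, so it tends to $0$ in $L^1$. If $\theta$ is a weak-$*$ limit of $\theta_k$ in $L^\infty$, then $2\p_zh_*=\theta g$ and $|\theta|\le1$.

Since $q_*\in L^r$ for all finite $r$, we have $h_*\in W^{1,r}(\O)$ for all finite $r$, and $(h_*,q_*)$ is a relaxed pair. Lemma \ref{l:RH} now gives $q_*\in L^\infty(\O)$, so $h_*$ is Lipschitz. The last assertion is Proposition \ref{p:max}.
\end{proof}

\begin{proposition}\label{p:V}
Let $M^2=1+\hex^2+\V$. Every solution of \eqref{GL} satisfies, for $1<p<2$,
\begin{gather}
\|h\|_{W^{1,p}}\le C_pM,\qquad\|h\|_4\le CM,\label{eq:hM}\\
\int_{\p\O}\big(|Du|^2+V\big)\le CM^2,\label{eq:bdry}\\
G_\e(u,A)\le C\big(1+\hex^2+\V\log(2/\e)\big).\label{eq:energy}
\end{gather}
\end{proposition}

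\begin{proof}
We first claim that $\|h\|_2\le CM$. Otherwise there are solutions with $\|h_k\|_2^2\ge k(1+h_{ex,k}^2+\V_k)$. Lemma \ref{l:comp} applies with $M_k=\|h_k\|_2$ and $a=0$. It gives both $\|h_*\|_2=1$ and $h_*=0$, a contradiction. The claim, \eqref{eq:weak} and the Sobolev inequality prove \eqref{eq:hM}.

Let $\psi$ be a conformal map from the unit disc onto $\O$. It is smooth up to the boundary, with $\psi'\ne0$. The holomorphic vector field $X$ defined by $X(\psi(z))=z\psi'(z)$ is a positive multiple of $\nu$ on $\p\O$, and $S:\nabla X=(h^2-V)\dive X$. Integrating $\dive(SX)$, we get
\[
\int_{\p\O}(X\cdot\nu)\big(|Du|^2+V-\hex^2\big)=\int_\O(V-h^2)\dive X .
\]
This proves \eqref{eq:bdry}.

By \eqref{eq:alg2}, $|Du|^2\le\eta|Du|^2+\frac12|\nabla\eta|^2+|q|$. The first two terms have integral at most $CM^2$ by \eqref{eq:eta}, and $\|\RH(h^2)\|_1\le C\|h\|_4^2\le CM^2$. Finally $0\le V\le\e^{-2}$, so
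\[
\|\RH V\|_1\le|\O|+\int_1^{\e^{-2}}\frac{C\V}{t}\,dt+\e^2\|\RH V\|_2^2\le C+C\V\log(2/\e).
\]
This proves \eqref{eq:energy}.
\end{proof}

\subsection{Potential energy and area of the cores}

\begin{lemma}\label{l:N}
There is $\delta_0=\delta_0(\O)\in(0,\frac12]$ such that, with $E=\{\eta\ge\delta_0\}$ and $N=\e^{-2}|E|$,
\begin{equation}\label{eq:NV}
\tfrac12\delta_0^2N\le\int_EV\le\V\le C\big(1+N+\e^2\hex^4\big).
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs a proof. In it the constants do not depend on $\delta_0\le\frac12$. Outside $E$ we have $\eta\le\frac12\le|u|^2$, so \eqref{eq:alg2} gives $\eta|Du|^2\le\frac12|\nabla\eta|^2+\eta|q|$. Also $\int_EV\le N/2$. The identity in \eqref{eq:eta} therefore implies
\[
\V\le\frac N2+\|\eta\|_2\|q\|_2+|E|^{1/2}\|Du\|_4^2 .
\]
We use $\|\eta\|_2^2=2\e^2\V$, \eqref{eq:L4}, Young's inequality and then \eqref{eq:q}, and find
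\[
\V\le C\big(1+N+\e^2\|h\|_2^2+\e^2\|q\|_2^2\big)\le C\big(1+N+\e^2\|h\|_4^4+\e^2\|V\|_2^2\big).
\]
By \eqref{eq:hM}, $\e^2\|h\|_4^4\le C(1+\e^2\hex^4+\e^2\V^2)$. Splitting $\O$ into $E$ and its complement, we have
\[
\e^2\|V\|_2^2=\frac12\int_\O\eta^2V\le\delta_0^2\V+N,\qquad\e^2\V^2=\frac\V2\int_\O\eta^2\le|\O|\big(\delta_0^2\V+N\big).
\]
Thus $\V\le C(1+N+\e^2\hex^4)+C\delta_0^2\V$, and we choose $\delta_0$ so that $C\delta_0^2\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\hex\le1/\e$, then \eqref{eq:NV} gives $\V\le C(1+N+\hex^2)$. If $\hex>1/\e$, the same bound follows from $\e^2\V\le|\O|/2$. Hence $M\le C(1+\hex+\sqrt N)$. The estimates of $h$ and of $\mu=-\Delta h+h$ now follow from \eqref{eq:hM}. The other two follow from \eqref{eq:bdry} and the formulas
\[
\int_\O\mu=\int_\O h+\int_{\p\O}j\cdot\tau,\qquad2\pi\deg(u,\p\O)=\int_\O h+\int_{\p\O}\frac{j\cdot\tau}{|u|^2}.\qedhere
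\]
\end{proof}

\section{The mean-field limit without an energy bound}\label{s:mf}

We replace the vorticity by a standard variant that is supported in the cores.

\begin{lemma}\label{l:mod}
Let $\hex\le1/\e$. Then $\mu=\tilde\mu+\curl Y$, where
\begin{equation}\label{eq:mod}
|\tilde\mu|\le C\e^{-2}\mathbf 1_{\{|u|\le1/2\}},\qquad\|Y\|_2^2+\|\nabla\eta\|_2^2\le C(1+\V).
\end{equation}
If $U\subset\O$ is open and $|u|\ge\frac12$ on $\p U$, then $\int_U\tilde\mu=2\pi\deg(u,\p U)$.
\end{lemma}

\begin{proof}
Here $M\le C/\e$, so $\|A\|_\infty\le C\|h\|_4\le C/\e$. The equation for $u$ gives
\[
\|\Delta u\|_\infty\le C\e^{-1}\|\nabla u\|_\infty+C\e^{-2},\qquad\p_\nu u=0\ \text{ on }\p\O .
\]
We use the Neumann estimate $\|\nabla u\|_\infty\le C(\rho\|\Delta u\|_\infty+\rho^{-1}\|u\|_\infty)$, with $\rho$ a small multiple of $\e$. It yields $|Du|\le C/\e$. Since $|\nabla h|\le|Du|$, we also have $|h|\le C/\e$.

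Fix a smooth function $\phi$ on $[0,1]$ with $\phi(s)=1/s$ for $s\ge\frac14$, and set
\[
\tilde\mu=\curl\big(\phi(|u|^2)j+A\big),\qquad Y=\big(1-\phi(|u|^2)\big)j .
\]
Where $|u|\ge\frac12$, the field $\phi(|u|^2)j+A$ is the gradient of the phase of $u$. This gives the support of $\tilde\mu$ and the degree formula. Moreover $|\tilde\mu|\le C(|Du|^2+|h|)$ and $|Y|^2\le C\eta|Du|^2$. We conclude by \eqref{eq:eta}, because $\e\|h\|_2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mf}]
By \eqref{eq:NV} we have $\V=o(\hex^2)$, and then $\|h\|_2=O(\hex)$ by \eqref{eq:hM}. The first part is Lemma \ref{l:comp} with $M_k=h_{ex,k}$ and $a=1$.

Assume that $N=O(\hex)$. By \eqref{eq:mod}, $\tilde\mu/\hex$ is bounded in $L^1$, hence relatively compact in $W^{-1,p}$, and $Y/\hex\to0$ in $L^2$. So $\mu/\hex$ converges strongly in $W^{-1,p}$ to a finite measure, and $h/\hex\to h_*$ strongly in $W^{1,p}$. Also $\|\eta\|_2^2=2\e^2\V\to0$. We divide \eqref{eq:alg} by $\hex^2$ and pass to the limit in measure. This gives $q_*=(2\p_zh_*)^2$, so $h_*$ satisfies \eqref{eq:T}.
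\end{proof}

\section{Estimates in terms of the degrees}\label{s:deg}

\begin{proof}[Proof of Theorem \ref{th:degrees}]
Throughout the proof $\e$ is small. Since $|\nabla h|\le|Du|$, the energy bound and the trace theorem give $M^2\le C\e^{-\alpha}$. In particular Lemma \ref{l:mod} applies, and \eqref{eq:NV} gives
\begin{equation}\label{eq:EV}
\int_EV\ge c\V-C .
\end{equation}
Our goal is the bound
\begin{equation}\label{eq:Vnm}
\V\le C(1+nm).
\end{equation}

\textbf{Step 1:} Existence of vortex discs. By \eqref{eq:bdry},
\[
\|\eta\|^2_{L^\infty(\p\O)}\le C\|\eta\|_{L^2(\p\O)}\|\eta\|_{H^1(\p\O)}\le C\e^{1-\alpha}.
\]
Thus $\eta<\delta_0/2$, and so $|u|>\frac12$, on $\p\O$. Next, $\int_\O\eta|\nabla\eta|\le C\e^{1-\alpha}$. By the coarea formula, $\eta$ has a regular value in $(\delta_0/2,\delta_0)$ whose level set is a finite union of closed curves of total length at most $C\e^{1-\alpha}$. These curves enclose $E$. So $E$ is covered by finitely many closed discs of total radius at most $C\e^{1-\alpha}\le\e^{2/3}$.

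Two intersecting discs can be merged into one disc which contains them and whose radius is the sum of their radii. Since $\{|u|\le\frac12\}\subset E$, repeated merging produces a system of vortex discs.

\medskip
\textbf{Step 2:} Ball growth. Let $\{B_i\}$ be any system of vortex discs. We merge it with the discs of Step 1 into a disjoint family $\mathcal B(0)$, of total radius at most $2\e^{2/3}$. We let the discs grow about their centers, each radius $s$ obeying $ds/dt=s$, and we merge them whenever they touch, as in \cite[Chapter 4]{SS07}. This gives disjoint families $\mathcal B(t)$ of total radius at most $2e^t\e^{2/3}$. Their unions $U_t$ increase with $t$. An inclusion between two discs is preserved when each is dilated about its center by the same factor larger than $1$. Hence $U_t$ contains $E$ and the discs $B(x_i,e^tr_i)$.

Set
\[
t_1=\tfrac\alpha2|\log\e|,\qquad t_2=\tfrac16|\log\e|,\qquad W=\O\cap(U_{t_2}\setminus U_{t_1}).
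\]
For $t\le t_2$ the total radius is at most $2\e^{1/2}$. In particular
\begin{equation}\label{eq:W}
|W|\le C\e,\qquad|x-x_i|\ge\e^{-\alpha/2}r_i\quad\text{for all $x\in W$ and all $i$.}
\end{equation}
Let $B\in\mathcal B(t)$ have center $a$ and radius $s$. For almost every $t$ we may integrate $\dive\big(S(x-a)\big)=2(h^2-V)$ over $B\cap\O$, which gives
\[
2\int_{B\cap\O}V\le s\int_{\p B\cap\O}\big(|Du|^2+V\big)+2\int_{B\cap\O}h^2+s\int_{B\cap\p\O}\big(|Du|^2+V+\hex^2\big).
\]
We sum over $B\in\mathcal B(t)$. By \eqref{eq:hM} and \eqref{eq:bdry}, the last two terms contribute at most $C\e^{1/2}M^2\le C$. We then use \eqref{eq:EV} and integrate over $t\in(t_1,t_2)$. The circles sweep out disjoint annuli, so
\[
(t_2-t_1)(c\V-C)\le\int_W\big(|Du|^2+V\big).
\]
On $W$ we have $|u|^2\ge\frac12$. Hence \eqref{eq:alg2} and \eqref{eq:mod} give
\begin{equation}\label{eq:low}
(t_2-t_1)(c\V-C)\le C(1+\V)+2\int_W|\nabla h|^2 .
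\end{equation}

\medskip
\textbf{Step 3:} We have
\begin{equation}\label{eq:up}
\int_W|\nabla h|^2\le C(1+\V)+C\,nm\,|\log\e| .
\end{equation}
Let $\Gamma$ be the Dirichlet Green function of $-\Delta+1$ in $\O$. It satisfies the classical bounds $|\nabla_x\Gamma|\le C|x-y|^{-1}$ and $|\nabla_x\nabla_y\Gamma|\le C|x-y|^{-2}$. Choose $y_i\in B_i\cap\overline\O$, with $y_i\in\p\O$ if $B_i$ meets $\p\O$. By Lemma \ref{l:mod}, we can write $h=\hex h_0+h_1+h_2+h_3$ in $W$. Here $-\Delta h_0+h_0=0$ with $h_0=1$ on $\p\O$, the function $h_1\in H^1_0(\O)$ solves $-\Delta h_1+h_1=\curl Y$, and
\[
h_2(x)=\sum_i\int_{B_i\cap\O}\big(\Gamma(x,y)-\Gamma(x,y_i)\big)\tilde\mu(y)\,dy,\qquad h_3(x)=2\pi\sum_id_i\Gamma(x,y_i).
\]

First, $\hex^2\int_W|\nabla h_0|^2\le C\e^{1-\alpha}$ and $\|\nabla h_1\|_2^2\le\|Y\|_2^2\le C(1+\V)$.

Next, $|\nabla h_2(x)|\le C\sum_ir_i|x-x_i|^{-2}\int_{B_i\cap\O}|\tilde\mu|$ for $x\in W$. We have $\|\tilde\mu\|_1\le CN\le C\V$ and $\V\le2\e^{-\alpha}$. By \eqref{eq:W} and Minkowski's inequality,
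\[
\|\nabla h_2\|_{L^2(W)}\le C\e^{\alpha/2}\|\tilde\mu\|_1\le C\V^{1/2}.
\]

Finally, $|\nabla h_3(x)|\le C\sum_i|d_i|\,|x-x_i|^{-1}$ for $x\in W$. If $d_i\ne0$, then $2\pi\le\int_{B_i\cap\O}|\tilde\mu|\le Cr_i^2/\e^2$, so $|x-x_i|\ge c\e$ on $W$. We split the sum according to whether $|x-x_i|\le\e^{1/3}$, and apply the Cauchy--Schwarz inequality to the nearby vortices:
\[
|\nabla h_3(x)|^2\le Cm\sum_i\frac{|d_i|}{|x-x_i|^2}\mathbf 1_{\{c\e\le|x-x_i|\le\e^{1/3}\}}+Cn^2\e^{-2/3}.
\]
Thus $\int_W|\nabla h_3|^2\le Cnm|\log\e|+Cn^2\e^{1/3}$. Since $2\pi n\le\|\tilde\mu\|_1\le C\e^{-\alpha}$, the last term is at most $Cn\le Cnm$. This proves \eqref{eq:up}.

\medskip
\textbf{Step 4:} Conclusion. We have $t_2-t_1=\frac{1-3\alpha}{6}|\log\e|\to\infty$. Hence \eqref{eq:low} and \eqref{eq:up} give \eqref{eq:Vnm} for small $\e$, and then $N\le C(1+nm)$ by \eqref{eq:NV}. Since $\sum_id_i=\deg(u,\p\O)$, Theorem \ref{th:main} gives \eqref{eq:degrees}.
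\end{proof}

\begin{remark}
The discs that meet $\p\O$ do not contribute to $h_3$. The bounds on $N$ and on $\mu$ therefore remain true if these discs are given degree zero, as in \cite{SS07}.
\end{remark}

\section{Solutions with many more vortices than the applied field}\label{s:exist}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Let $\mathcal H$ be the Hilbert space of pairs $(u,A)\in H^1(\O,\C)\times H^1(\O,\R^2)$ in the Coulomb gauge. On this space $\|A\|_{H^1}\le C\|\curl A\|_2$. The functional $G_\e$ is smooth and coercive on $\mathcal H$, and its gradient is a compact perturbation of an isomorphism. So it satisfies the Palais--Smale condition. By gauge invariance, its critical points solve \eqref{GL}.

The involution $(u,A)\mapsto(-u,A)$ preserves $G_\e$, and has no fixed point in $\{G_\e<|\O|/4\e^2\}$. Let $k=\lfloor\e^{-4/25}\rfloor$. Let $\mathcal K$ be the class of compact invariant sets $K\subset\{u\not\equiv0\}$ on which every continuous odd map into $\C^k$ has a zero. Set
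\[
b=\inf_{K\in\mathcal K}\max_KG_\e .
\]
By the equivariant deformation lemma \cite[Chapter II]{Str}, $b$ is a critical value as soon as $b<|\O|/4\e^2$.

\medskip
\textbf{Step 1:} We have $b\le C(k^2|\log\e|+\hex^2)$.

Let $\O\subset B_R(0)$ and $\delta=(\e/(1+2R))^k$. To a complex polynomial $f$ of degree at most $k$ with $\max_{\overline B_R}|f|=1$, we associate the pair $(u_f,0)$, where
\[
u_f=\frac{f}{\max(|f|,\delta)} .
\]
This defines a continuous odd map from a sphere of dimension $2k+1$ into $\mathcal H$. Its image belongs to $\mathcal K$ by the Borsuk--Ulam theorem.

If $z\in B_R$ is at distance at least $\e$ from every root $z_i$ of $f$, then $|z'-z_i|\le\e^{-1}(1+2R)|z-z_i|$ for all $z'\in\overline B_R$, and so $|f(z)|\ge\delta$. Hence $|\{|u_f|<1\}|\le\pi k\e^2$, and the potential energy is at most $Ck$. A nonconstant $f$ takes each value at most $k$ times, so a change of variables gives
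\[
\int_\O|\nabla u_f|^2\le2k\int_{B_1}\frac{dy}{\max(|y|,\delta)^2}\le Ck^2|\log\e| .
\]

\medskip
\textbf{Step 2:} We have $b\ge ck$.

Choose disjoint discs $Q_1,\dots,Q_k\subset\O$ of radius $\e$, with union $Q$. Each $K\in\mathcal K$ contains a pair $(u,A)$ such that $\int_{Q_i}u=0$ for all $i$. Since $\frac12\le|u|^2+\frac12\eta^2$, Poincar\'e's inequality gives $\int_{Q_i}(|\nabla u|^2+V)\ge c$ for each $i$. We may assume that $G_\e(u,A)\le\e^{-1/3}$, as otherwise $G_\e(u,A)\ge k$. Then
\[
\int_Q|A|^2|u|^2\le\|A\|_4^2\big(|Q|^{1/2}+\|\eta\|_2\big)\le C\e^{-1/3}\e^{5/6}.
\]
Since $|\nabla u|^2\le2|Du|^2+2|A|^2|u|^2$, we get $G_\e(u,A)\ge ck$.

\medskip
\textbf{Step 3:} Conclusion. By Step 1, for small $\e$ there is a solution with $G_\e=b$, and it satisfies $G^0_\e\le2b+C\hex^2\le\e^{-0.33}$. We have $\hex^2\le\e^{-2/13}=o(k)$. Hence Step 2 and \eqref{eq:energy} give $\V\ge ck/|\log\e|$. By \eqref{eq:Vnm}, $n^2\ge nm\ge ck/|\log\e|$. The last assertion of the theorem holds because $\frac2{25}>\frac1{13}$.
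\end{proof}

\begin{remark}\label{rk:neutral}
Let $\O$ be the unit disc, $\hex=0$ and $\ell=\lfloor|\log\e|\rfloor$. The dihedral group of order $2\ell$ acts by pull-back on $u$ and on the one-form $A$, and it preserves $G_\e$. The proof above can be carried out among invariant pairs. In Step 1 one composes $u_f$ with the map that folds the disc onto a sector of angle $\pi/\ell$, which multiplies the energy by at most $2\ell$. The resulting solutions satisfy the conclusions of Theorem \ref{th:exist}. Since $u$ is even under a reflection, they also satisfy $\sum_id_i=0$.
\end{remark}

\section{Conclusion}

Theorems \ref{th:degrees} and \ref{th:exist} answer Open problem 18 of \cite{SS07} in every smooth, bounded, simply connected domain. The number of vortices can be much larger than the applied field, but only through a giant vortex or through the cancellation of opposite degrees. For vortices of one sign in clusters of bounded size, it is at most $C(1+\hex)$. For the limiting equation, Theorem \ref{th:max} shows that the existence of a nonzero $H^1_0$ solution in a smooth domain depends only on its topology. Theorem \ref{th:mf} shows that the description of vorticities given in \cite{R19} applies to all solutions with $N=O(\hex)$ and $1\ll\hex\ll1/\e$.

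Some questions remain. The constant in Theorem \ref{th:main} comes from a compactness argument and is not explicit. We do not know the best constant in \eqref{eq:max}. We also do not know which alternative of Corollary \ref{cor:alt} is realized by the min-max solutions of Section \ref{s:exist} in a domain without symmetry.

\appendix
\section{}

We collect two lemmas of a classical nature. The first solves a Riemann--Hilbert problem by a formula of Vekua type \cite{Ve}.

\begin{lemma}\label{l:RH}
Let $\O$ be smooth, bounded and simply connected. There is a linear operator $\RH$ from real to complex functions on $\O$, bounded on $L^r$ for $1<r<\infty$ and from $L^1$ to $L^{1,\infty}$, such that:
\begin{itemize}
\item[1)] $\pb\RH f=\p_zf$ for $f\in L^r(\O)$, and $\|\RH f\|_\infty\le C\|\nabla f\|_3$ for $f\in W^{1,3}(\O)$;
\item[2)] if $q,f\in C^1(\overline\O)$, $f$ is real, $\pb q=\p_zf$ in $\O$ and $q\nu^2\in\R$ on $\p\O$, then $q=\RH f$.
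\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ map the unit disc $\mathbb D$ conformally onto $\O$. For $f\in C^1(\overline\O)$ put $a=|\psi'|^2$, $F=f\circ\psi$ and $g=a\,\p_zF$. We define $\RH f$ by
\begin{equation}\label{eq:Vekua}
\psi'(z)^2\,(\RH f)(\psi(z))=\frac1\pi\int_{\mathbb D}\Big(\frac{g(\zeta)}{z-\zeta}+\frac{\bar\zeta^3\,\overline{g(\zeta)}}{1-z\bar\zeta}\Big),
\end{equation}
where the integral is taken in $\zeta$ with respect to area. The second term is holomorphic in $z$, and $|1-z\bar\zeta|\ge|z-\zeta|$. This gives 1) for smooth $f$.

For 2), the function $Q=\psi'^2\,q\circ\psi$ satisfies $\pb Q=g$ in $\mathbb D$, and $Q=\bar\zeta^4\overline Q$ on $\p\mathbb D$. The boundary term in its Cauchy--Pompeiu formula is therefore
\[
\frac1{2\pi i}\int_{\p\mathbb D}\frac{Q\,d\zeta}{\zeta-z}=-\frac1{2\pi i}\int_{\p\mathbb D}\frac{\bar\zeta^3\overline Q\,d\bar\zeta}{1-z\bar\zeta}=\frac1\pi\int_{\mathbb D}\frac{\bar\zeta^3\bar g}{1-z\bar\zeta},
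\]
by Green's formula. Hence $q=\RH f$.

We now integrate by parts in \eqref{eq:Vekua}. The two boundary terms cancel, because $\frac{\bar\zeta}{z-\zeta}+\frac{\bar\zeta^2}{1-z\bar\zeta}=0$ for $|\zeta|=1$. The right-hand side of \eqref{eq:Vekua} becomes
\[
-\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb D}F\,\p_\zeta\Big(\frac a{z-\zeta}\Big)-\frac1\pi\int_{\mathbb D}F\,\p_{\bar\zeta}\Big(\frac{a\bar\zeta^3}{1-z\bar\zeta}\Big).
\]
Up to bounded factors, this is the sum of a Beurling transform, a Bergman projection, and an operator with kernel $O(|z-\zeta|^{-1})$. All three are bounded on $L^r$ and of weak type $(1,1)$. The lemma follows by density.
\end{proof}

The second lemma is an elliptic estimate for the magnetic Neumann problem. Identities of the same kind are used in \cite{FH}.

\begin{lemma}\label{l:L4}
Every solution of \eqref{GL} satisfies \eqref{eq:L4}.
\end{lemma}

\begin{proof}
Let $H^2=\sum_{k,l}\|D_kD_lu\|_2^2$. We integrate by parts in $\int|Du|^2(Du,Du)$. Since $|u|\le1$ and $\nu\cdot Du=0$, we get $\|Du\|_4^4\le CH\|Du\|_4^2$. Thus $\|Du\|_4^2\le CH$, and it remains to estimate $H$.

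From $D_1D_2-D_2D_1=-ih$ we obtain the pointwise identity
\[
\sum_{k,l}|D_kD_lu|^2=|(D_1^2+D_2^2)u|^2+h^2|u|^2-2h(D_1u,iD_2u)-2\curl(D_1u,DD_2u).
\]
On $\p\O$ we have $D_ku=\tau_kD_\tau u$. If $\kappa$ is the curvature of $\p\O$, an integration by parts along the boundary gives
\[
\int_{\p\O}(D_1u,D_\tau D_2u)=\frac12\int_{\p\O}\kappa|Du|^2 .
\]
Since $\|Du\|_2^2\le CH$, the trace inequality for $|Du|^2$ gives $\int_{\p\O}|Du|^2\le C(H+H^{3/2})$. Integrating the pointwise identity and using the first equation of \eqref{GL}, we find
\[
H^2\le2\e^{-2}\V+\|h\|_2^2+C\|h\|_2H+C(H+H^{3/2}).
\]
Young's inequality gives $H^2\le C(\e^{-2}\V+\|h\|_2^2+1)$.
\end{proof}

\end{document}
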